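\documentclass[12pt, a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\A}{{\mathfrak A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\var}[1]{\mathrm{var}\left( #1 \right)}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\Wrr}{\,\mathrm{wr}\,}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\vv}{{\mathbf v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Mikaelian's criterion]{A short proof of
Mikaelian's criterion for wreath products of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending theorems of Higman and Houghton, Mikaelian determined all pairs
of abelian groups $A$, $B$ whose wreath product generates the variety
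$\var A\cdot\var B$. We give a short, self-contained proof of his
criterion. Sufficiency is obtained, for finite and non-finite exponents at
once, by running Artin's proof of the independence of characters inside a
principal ideal of a group ring. Necessity is obtained from an explicit
law, verified by the pigeonhole principle.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A wreath product of groups $A$ and $B$ always belongs to
$\var A\cdot\var B$, but it may satisfy laws which fail in that variety.
Higman~\cite{Higman} showed that there are no such laws when $A$ is cyclic
of prime order $p$ and $B$ is cyclic of order prime to~$p$. For arbitrary
finite cyclic groups an unpublished theorem of Houghton
(see~\cite{Neumann}) says that there are none precisely when the two
orders are coprime. Mikaelian~\cite[Theorem~6.1]{M01} settled the question
for all abelian groups.

Our purpose is to prove his theorem by elementary means. Write
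$B[s]=\{b\in B\mid b^s=1\}$. The theorem says that {\it the cartesian or
direct wreath product of abelian groups $A$ and $B$ fails to generate
$\var A\cdot\var B$ precisely when $A$ and $B$ have finite exponents $m$
and $n$, and $B[p^k]/B[p^{k-1}]$ is finite for some common prime divisor
$p$ of $m$ and $n$, where $p^k$ is the $p$-part of $n$}
(Theorem~\ref{Main}).

The proof in~\cite{M01} treats in turn groups of non-finite exponent,
finitely generated groups, $p$-groups and groups of composite exponent.
Among its tools are discriminating groups~\cite{B3N}, Houghton's theorem,
Pr\"ufer's decomposition, Liebeck's formula for the class of a nilpotent
wreath product~\cite{Liebeck}, a reduction to Sylow subgroups, critical
groups and Clifford's theorem. The criterion was later carried over to
sets of abelian groups~\cite{M07}, to finite groups~\cite{M15} and to
nilpotent groups $A$ of finite exponent~\cite{M18}; the last two papers
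again obtain sufficiency from the structure of critical groups. For
$p$-groups a shorter proof of necessity, suggested by Ol'shanskii, appears
in~\cite[Section~3]{M18}. It replaces the computation of nilpotency
classes by Baumslag's theorem on nilpotent wreath products~\cite{Baumslag}
and Ol'shanskii's theorem on inclusions between products of varieties.

None of these tools is needed below. The one general fact we use is the
Kaloujnine--Krasner embedding, and we write it down. The idea is that the
wreath product generates $\var A\cdot\var B$ as soon as distinct monomials
are linearly independent as functions on $B$, with values in a group ring
of $B$ (Section~\ref{Rings}). Monomials are characters, and over a field
their independence would be Dedekind's lemma. A group ring has zero
divisors, but under Mikaelian's condition it contains an explicit
principal ideal in which Artin's proof of that lemma~\cite{Artin} still
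works (Section~\ref{Sufficiency}). When the condition fails we exhibit an
additional law (Section~\ref{Necessity}). The two halves are put together
in Section~\ref{General}, and in Section~\ref{Products} the same law
yields the strictly ascending chains of varieties found
in~\cite[Section~7]{M01}.

We follow~\cite{Neumann} for the language of varieties. Throughout, $A$ is
an additive and $B$ a multiplicative abelian group. Their exponents are
$m$ and $n$, where {\it a group not of finite exponent is assigned the
exponent~$0$}. Thus $\var A=\A_m$ and $\var B=\A_n$, where $\A_s$ is the
variety of abelian groups with the law $x^s=1$. We put
$B^d=\{b^d\mid b\in B\}$ and $R=\Z/m\Z$, so that $R=\Z$ if $m=0$.
Commutators are left-normed, and $[g,h]=ghg^{-1}h^{-1}$.

\section{Wreath products and group rings}
\label{Rings}

\noindent
For an abelian group $V$ and a module $N$ over the group ring $R[V]$, the
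group $N\rtimes V$ consists of the pairs $(u,v)$, $u\in N$, $v\in V$, with
\begin{equation}
\label{mult}
 (u,v)(u',v')=(u+vu',\,vv'),\qquad (u,v)^{-1}=(-v^{-1}u,\,v^{-1}).
\end{equation}
We regard $N$ and $V$ as its subgroups. The cartesian and direct wreath
products are $A\Wr B=A^B\rtimes B$ and $A\Wrr B=A^{(B)}\rtimes B$. Their
base groups $A^B$ and $A^{(B)}$ consist of all, respectively all finitely
supported, functions $u\colon B\to A$, and $(bu)(x)=u(b^{-1}x)$.
{\it From now on $W$ denotes either of these two wreath products.}

The base group of $W$ is a faithful $R[B]$-module. Indeed, $\sum c_b\,b$
sends the function equal to $a$ at $1$ and to $0$ elsewhere to the
function $b\mapsto c_b\,a$, and this vanishes for all $a\in A$ only if
every $c_b$ is zero in~$R$.

For $\alpha=(\alpha_1,\ldots,\alpha_r)\in(\Z/n\Z)^r$ and a tuple
$\vv=(v_1,\ldots,v_r)$ of elements of a group $V\in\A_n$, write
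$\vv^\alpha=v_1^{\alpha_1}\cdots v_r^{\alpha_r}$. All sums over $\alpha$
are finite.

\begin{definition}
We say that {\it monomials are independent on $B$} if, for every $r$, a
relation $\sum_\alpha c_\alpha\bb^\alpha=0$ with coefficients
$c_\alpha\in R$ holds in $R[B]$ for all $r$-tuples $\bb$ of elements of
$B$ only when all $c_\alpha$ are zero.
\end{definition}

\begin{lemma}
\label{Reduction}
If monomials are independent on $B$, then $\var W=\A_m\cdot\A_n$.
\end{lemma}

\begin{proof}
Since $W\in\A_m\cdot\A_n$, we have to show that each law
$w(x_1,\ldots,x_r)$ of $W$ holds in each group $G$ having a normal
subgroup $U\in\A_m$ with $V=G/U\in\A_n$. Such a group embeds in
$U\Wr V$~\cite{KK}: if $\bar g=gU$ and $\sigma\colon V\to G$ picks coset
representatives, send $g$ to $(\varphi_g,\bar g)$, where
$\varphi_g(v)=\sigma(v)^{-1}g\,\sigma(\bar g^{-1}v)$. So it is enough to
check $w$ in the groups $N\rtimes V$, where $V\in\A_n$ and $N$ is an
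$R[V]$-module. Multiplying out by~\eqref{mult}, we get in every such group
\begin{equation}
\label{fox}
 w\bigl((u_1,v_1),\ldots,(u_r,v_r)\bigr)
 =\Bigl(\sum_{i=1}^r f_i(\vv)\,u_i,\; w(\vv)\Bigr),
 \qquad f_i(\vv)=\sum_\alpha c_{i\alpha}\vv^\alpha,
\end{equation}
with coefficients $c_{i\alpha}\in R$ which are read off from $w$ and do
not depend on $N$, on $V$ or on the elements substituted.

Apply~\eqref{fox} to $W$, taking $u_j=0$ for $j\ne i$. We see that for
every $\bb$ the element $f_i(\bb)$ annihilates the base group, and
therefore is zero in $R[B]$. By independence all $c_{i\alpha}$ vanish.
Moreover, $w$ is a law of $B$, hence of every $V\in\A_n=\var B$. So the
right side of~\eqref{fox} is always $(0,1)$.
\end{proof}

\begin{remark}
\label{Same}
Formula~\eqref{fox} is classical: it underlies the Magnus
embedding~\cite{Magnus}, and the $f_i$ are images of the Fox derivatives
of $w$~\cite{Fox}. It also shows that $A\Wr B$ and $A\Wrr B$ have the same
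laws, namely those laws of $B$ for which all $f_i(\bb)$ are zero
in~$R[B]$.
\end{remark}

\section{Independence of monomials and the case of equality}
\label{Sufficiency}

\noindent
We use Mikaelian's condition in the following form, which will be matched
with the original one in Section~\ref{General}:
\begin{equation}
\label{C}
\tag{$*$}
 \text{$mn=0$, or $B^{n/p}$ is infinite for each prime $p$ dividing
 $\gcd(m,n)$.}
\end{equation}

If $n>0$, then for each prime $q\mid n$ the group $B^{n/q}$ has exponent
$q$. Choose in it an element $t_q$ of order $q$, and put
$$
 e=\prod_{q\mid n}(1-t_q)\in R[B].
$$
If $n=0$, put $e=1$. A non-empty product of elements of distinct prime
orders in $B$ is not the identity, so the coefficient of the identity in
$e$ is~$1$. Hence
\begin{equation}
\label{ce}
 ce\ne0\quad\text{for every non-zero } c\in R.
\end{equation}
(The model for $e$ is the familiar polynomial
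$\prod_{q\mid n}(1-x^{n/q})$, which vanishes at all $n$th roots of unity
except the primitive ones.)

\begin{lemma}
\label{Moved}
Assume~\eqref{C}. If $u$ is a non-zero element of the ideal $eR[B]$ and
$d$ is an integer not in $n\Z$, then $h^du\ne u$ for some $h\in B$.
\end{lemma}

\begin{proof}
Suppose that $B^d$ fixes $u$. The support of $u$ is finite, non-empty and
a union of cosets of $B^d$, so $B^d$ is finite. As $d\ne0$, this forces
$n>0$. Now $\gcd(d,n)$ is a proper divisor of $n$, so it divides $n/q$ for
some prime $q\mid n$, and
$$
 B^{n/q}\le B^{\gcd(d,n)}=B^d .
$$
Thus $t_q$ fixes $u$. Since $u$ is a multiple of $1-t_q$, we get
$$
 qu=(1+t_q+\cdots+t_q^{q-1})\,u=0 .
$$
But $B^{n/q}$ is finite, so by~\eqref{C} either $m=0$ or $q\nmid m$. Hence
multiplication by $q$ is injective on $R[B]$, and $u=0$, a contradiction.
\end{proof}

This is all that Artin's argument requires.

\begin{theorem}
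\label{Suff}
If~\eqref{C} holds, then $\var W=\A_m\cdot\A_n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Reduction} it is enough to show that monomials are
independent on $B$. If they are not, multiply a non-trivial relation
by~$e$. In view of~\eqref{ce} we obtain a relation
\begin{equation}
\label{rel}
 \sum_{\alpha\in S}u_\alpha\bb^\alpha=0
 \quad\text{for all } b_1,\ldots,b_r\in B,
\end{equation}
where $S\subseteq(\Z/n\Z)^r$ is finite and non-empty and the $u_\alpha$
are non-zero elements of $eR[B]$. Among all relations with these
properties take one with $|S|$ least.

Putting all $b_i=1$ shows that $|S|>1$. Take distinct $\beta,\gamma\in S$;
say $\beta_1\ne\gamma_1$. By Lemma~\ref{Moved} there is $h\in B$ with
$h^{\beta_1-\gamma_1}u_\beta\ne u_\beta$. Replace $b_1$ by $hb_1$
in~\eqref{rel}, and subtract $h^{\gamma_1}$ times~\eqref{rel}:
$$
 \sum_{\alpha\in S}(h^{\alpha_1}-h^{\gamma_1})\,u_\alpha\,\bb^\alpha=0
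 \quad\text{for all } b_1,\ldots,b_r\in B.
$$
The new coefficients lie in $eR[B]$. The one at $\gamma$ is zero and the
one at $\beta$ is not. This contradicts the minimality of $|S|$.
\end{proof}

\section{An explicit law and the case of proper inclusion}
\label{Necessity}

\noindent
Let $m,n>0$, and let $p$ be a prime dividing both. For $s\ge0$ consider
the word
$$
 w_s=[\,y,\,z,\,x_1^{n/p},\ldots,x_s^{n/p}\,]^{m/p}.
$$
In a group $N\rtimes V$ with $V$ abelian all commutators lie in $N$, and
$[u,g]=(1-v)u$ whenever $u\in N$ and $g$ has image $v$ in~$V$. So the
value of $w_s$ is
\begin{equation}
\label{value}
 \frac mp\,(1-v_1^{n/p})\cdots(1-v_s^{n/p})\,u\in N,
\end{equation}
where $u$ is the value of $[y,z]$ and $v_i$ is the image in $V$ of the
value of~$x_i$.

\begin{lemma}
\label{Law}
If $B^{n/p}$ is finite and $s=p\,|B^{n/p}|$, then $w_s$ is a law of $W$.
\end{lemma}

\begin{proof}
For any $v_1,\ldots,v_s\in B$, some $t\in B^{n/p}$ occurs at least $p$
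times among $v_1^{n/p},\ldots,v_s^{n/p}$. In $\Z[B]$ we have
$(1-t)^p\equiv1-t^p=0\pmod p$. Hence $\frac mp(1-t)^p=0$ in $R[B]$,
and~\eqref{value} vanishes.
\end{proof}

\begin{remark}
For $p$-groups, the idea of exploiting the finiteness of the power
subgroup $B^{n/p}$ is already in Ol'shanskii's
argument~\cite[Section~3]{M18}, where its preimage in $W$ is nilpotent by
Baumslag's theorem. Lemma~\ref{Law} is an explicit version of that step.
The exponents $m/p$ and $n/p$ in $w_s$ make a reduction to $p$-groups
unnecessary.
\end{remark}

\begin{theorem}
\label{Nec}
If~\eqref{C} fails, then $\var W\ne\A_m\cdot\A_n$.
\end{theorem}

\begin{proof}
Here $m,n>0$, and $B^{n/p}$ is finite for some prime $p$ dividing both. By
Lemma~\ref{Law} some $w_s$ is a law of $W$. Let
$V=\langle v_0\rangle\times\cdots\times\langle v_s\rangle$, each factor
being cyclic of order $n$, and consider the group
$R[V]\rtimes V\in\A_m\cdot\A_n$. Take for $y$ the element $1$ of the
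module $R[V]$, and put $z=v_0$, $x_i=v_i$. By~\eqref{value} the word $w_s$
takes the value
$$
 \frac mp\,(1-v_0)(1-v_1^{n/p})\cdots(1-v_s^{n/p})\in R[V].
$$
The coefficient of the identity in it is $m/p$, which is not zero in $R$.
So $w_s$ is not a law of $\A_m\cdot\A_n$.
\end{proof}

\begin{example}
Let $A$ be cyclic of order $p$, and let $B$ be the direct product of one
cyclic group of order $p^2$ and infinitely many of order $p$, as
in~\cite[Section~4]{M01}. Then $|B^p|=p$, and
$[y,z,x_1^p,\ldots,x_{p^2}^p]$ is a law of $A\Wr B$ but not of
$\A_p\cdot\A_{p^2}$.
\end{example}

\section{The criterion for arbitrary abelian groups}
\label{General}

\begin{theorem}[Mikaelian~\cite{M01}]
\label{Main}
Let $A$ and $B$ be abelian groups, and let $W$ be $A\Wr B$ or $A\Wrr B$.
Then $\var W=\var A\cdot\var B$ if and only if one of the following holds:
\begin{enumerate}
\item $A$ or $B$ is not of finite exponent;
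\item $A$ and $B$ have finite exponents $m$ and $n$, and
$B[p^k]/B[p^{k-1}]$ is infinite for every common prime divisor $p$ of $m$
and $n$, where $p^k$ is the $p$-part of~$n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{Suff} and~\ref{Nec} the equality is equivalent
to~\eqref{C}. Condition~(1) says that $mn=0$. If $n=p^kn'$ with $k\ge1$
and $p\nmid n'$, then $B=B[p^k]\times B[n']$, and the homomorphism
$b\mapsto b^{n/p}$ has kernel $B[p^{k-1}]\times B[n']$. Thus
$B^{n/p}\cong B[p^k]/B[p^{k-1}]$, and for $mn\ne0$ condition~(2) is the
same as~\eqref{C}.
\end{proof}

For finite $A$ and $B$ condition~(2) means that $m$ and $n$ are coprime.
So the theorems of Higman and Houghton have been proved along the way.

\section{Finite direct powers of the active group}
\label{Products}

\noindent
The words $w_s$ also give a quick proof of the strict inclusions
in~\cite[Theorem~7.2]{M01}. Denote by $D_l$ the direct product of $l$
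copies of~$B$.

\begin{theorem}[Mikaelian~\cite{M01}]
If $\var{A\Wr B}\ne\var A\cdot\var B$, then $\var{A\Wr D_l}$ is a proper
subvariety of $\var{A\Wr D_{l+1}}$ for every $l\ge1$.
\end{theorem}

\begin{proof}
By Remark~\ref{Same} we may use direct wreath products. Extending
functions by zero, we regard $A\Wrr D_l$ as a subgroup of
$A\Wrr D_{l+1}$. By Theorem~\ref{Suff} we have $m,n>0$, and $B^{n/p}$ is
finite for some prime $p$ dividing both. Then $D_l$ has exponent $n$ and
$D_l^{n/p}$ is finite, so by Lemma~\ref{Law} there is a least $s$ such
that $w_s$ is a law of $A\Wrr D_l$. Here $s\ge1$, because for
$1\ne b\in D_l$ the non-zero element $\frac mp(1-b)$ of $R[D_l]$ does not
annihilate the base group.

Let $u\ne0$ be a value of $w_{s-1}$ in $A\Wrr D_l$. Keep the same
arguments, and take for $x_s$ an element $b$ of the last factor of
$D_{l+1}=D_l\times B$ with $b^{n/p}\ne1$. By~\eqref{value} the word $w_s$
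takes the value $u-b^{n/p}u$. This is not zero, since $u$ and $b^{n/p}u$
are supported on different cosets of $D_l$. So $w_s$ is not a law of
$A\Wrr D_{l+1}$.
\end{proof}

Taking $l=1$ we recover~\cite[Theorem~7.1]{M01}: the variety
$\var{A\Wr B}$ equals $\var A\cdot\var B$ exactly when it contains
$A\Wr(B\times B)$.

\end{document}
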